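\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Solid Young tableaux and spherical polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study standard fillings of the cylinder $\lambda\times[n]$ over a fixed Young diagram $\lambda$. In 2012, Ekhad and Zeilberger asked for a proof that their number is not P-recursive when $\lambda=(2,1,1)$. We give such a proof, and obtain the same conclusion for the $2\times2\times n$ box. These tableaux are excursions in a three-dimensional cone, whose critical exponent comes from the principal eigenvalue of a spherical polygon. We do not need to know whether this exponent is rational. We show instead that the angles $2\pi/3$ of the polygon force arbitrarily high powers of the logarithm into the singular expansion of the generating function.
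\end{abstract}

\keywords{Solid Young tableaux; walks in cones; P-recursive sequences; spherical geometry}
\maketitle

\section{Introduction}

\subsection*{Context}
Let $\lambda$ be a Young diagram. A \emph{solid standard Young tableau} of shape $\lambda\times[n]$ is a filling of this stack of cubes by $1,\dots,n|\lambda|$ which increases in all three directions. Write $s_n$ for their number and $S(t)=\sum s_nt^n$. The sequence is \emph{P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients, or equivalently if $S$ is D-finite.

When $\lambda$ is a row or a column, $s_n$ is given by the hook length formula. For $\lambda=(2,1)$, Kreweras \cite{Kr} found
\[
s_n=\frac{4^n(3n)!}{(n+1)!\,(2n+1)!}.
\]
Up to transposition, the next two diagrams are the \emph{hook} $(2,1,1)$ and the \emph{square} $(2,2)$. The Second Rigorous Challenge of Ekhad and Zeilberger \cite{EZ} is to prove that the hook sequence is not P-recursive.

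\subsection*{The critical exponent}
For both diagrams, $s_n$ counts excursions in a cone of $\mathbb R^3$. The theory of Denisov and Wachtel \cite{DW} gives the growth $256^nn^{-1-\mu_1}$, where $\mu_1^2-\frac14$ is the principal Dirichlet eigenvalue of the spherical section of the cone.

Bogosel, Perrollaz, Raschel and Trotignon \cite{BPRT} showed how to read the nature of a three-dimensional model from this section and from the reflections in its sides. For birectangular triangles they compute the exponent and deduce non-D-finiteness from its irrationality, extending the planar argument of \cite{BRS}. The triangle of the hook has angles $\frac\pi3,\frac\pi2,\frac{2\pi}3$. It appears in their tables with $1+\mu_1\approx4.7409$, but no formula for this number is available. Padhi \cite[Sec.~8]{Pa} recently reduced the challenge to the irrationality of $\mu_1$, and left it open.

\subsection*{Contributions of the present work}
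We keep the geometric viewpoint of \cite{BPRT}, and use the corners of the polygon in place of the arithmetic of its eigenvalue.

\begin{Theorem}\label{thm:main}
For $\lambda=(2,1,1)$ and for $\lambda=(2,2)$, the sequence $(s_n)$ is not P-recursive. Hence, among diagrams with at most four cells, $(s_n)$ is P-recursive exactly for rows, columns and $(2,1)$.
\end{Theorem}

This follows from a description of $S$ near $t=1/256$. For $h>0$, set
\begin{equation}\label{eq:G}
G(h)=\frac1{8+h^2}\,S\Big(\frac{16}{(8+h^2)^4}\Big).
\end{equation}

\begin{Theorem}\label{thm:logs}
For the hook and the square, $G$ has a complete asymptotic expansion
\[
G(h)\sim\sum_\beta h^\beta P_\beta\big(\log\tfrac1h\big),\qquad h\to0^+,
\]
where $\beta$ runs over a locally finite subset of $[0,\infty)$ and the $P_\beta$ are polynomials. For every even $m\geq0$, the polynomial $P_{2\mu_1+2m}$ has degree exactly $m$.
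\end{Theorem}

\textbf{Section \ref{sec:prel}} introduces the walks and their polygons. \textbf{Section \ref{sec:poisson}} solves a discrete Poisson problem in a cone. \textbf{Section \ref{sec:normal}} conjugates the walk to the Laplacian, up to a perturbation of relative order $r^{-2}$ caused by the angles $2\pi/3$. \textbf{Section \ref{sec:expansion}} constructs the expansion of $G$, and \textbf{Section \ref{sec:logs}} computes its leading logarithms. \textbf{Section \ref{sec:misc}} contains remarks and open problems, and \textbf{Appendix \ref{app}} some eigenvalue bounds.

Several tools are borrowed. Discrete polyharmonic functions were brought into the asymptotics of walks in cones by Chapon, Fusy and Raschel \cite{CFR}. Logarithmic corrections for certain quadrant walks were found by Elvey Price, Nessmann and Raschel \cite{ENR}. Section \ref{sec:poisson} adapts the compactness method of Avellaneda and Lin \cite{AL}, and Section \ref{sec:expansion} follows the classical scheme of matched expansions \cite{MNP}.

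\section{Preliminaries}\label{sec:prel}

\subsection{From tableaux to walks}
We identify $\mathbb R^4/\mathbb R(1,1,1,1)$ with the Euclidean space $\{\sum y_i=0\}$, and write $r=|y|$. Let $\Lambda$ be the image of $\mathbb Z^4$ and $e_1,\dots,e_4$ the images of the basis vectors. The derivatives $\partial_i$ along $e_i$ satisfy $\sum\partial_i=0$ and $\sum\partial_i^2=\Delta$. Put
\begin{align*}
\text{hook:}&\quad C=\{y_1>y_2>y_3,\ y_1>y_4\},& y^0&=(2,1,0,1),\\
\text{square:}&\quad C=\{y_1>y_2>y_4,\ y_1>y_3>y_4\},& y^0&=(2,1,1,0).
\end{align*}
Read the entries of a tableau in order, and take the step $e_i$ when the entry lies above the $i$th cell of $\lambda$. This identifies tableaux with walks of length $4n$ from $y^0$ to $y^0$ in $C$. No step jumps over a wall.

A \emph{lattice function} is a function on $\Lambda\cap C$, extended by zero. On $\Lambda\cap C$ define
\[
Lf(y)=2\sum_{i=1}^4\big(f(y+e_i)-f(y)\big).
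\]
The adjoint $L^*$ uses the steps $-e_i$. Let $\delta$ be the indicator of $y^0$, and $\psi_h$ the bounded solution of $(h^2-L)\psi_h=\delta$. A geometric series gives $G(h)=\psi_h(y^0)$. For bounded $f$, the maximum principle reads
\begin{equation}\label{eq:max}
\|f\|_\infty\leq h^{-2}\|(h^2-L)f\|_\infty.
\end{equation}

\subsection{The spherical polygon}
Let $\Omega=C\cap\mathbb S^2$. For the hook, $\Omega$ is a triangle with angles $\frac\pi3,\frac\pi2,\frac{2\pi}3$. For the square, it is a quadrilateral with angles $\frac\pi2,\frac{2\pi}3,\frac\pi2,\frac{2\pi}3$. Let $(\varphi_j)_{j\geq1}$ be an orthonormal basis of real Dirichlet eigenfunctions, with $\varphi_1>0$. We write the eigenvalues in increasing order as $\mu_j^2-\frac14$, so that the functions $r^{\pm\mu_j-1/2}\varphi_j$ are harmonic. The next lemma is proved in Appendix \ref{app}.

\begin{Lemma}\label{lem:eig}
For the hook, $3<\mu_1<4<\mu_2$. For the square, $4<\mu_1<5<\mu_2$. In particular $\mu_1\notin\mathbb Z$, and every integer $\mu_j$ exceeds $\mu_1+1$.
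\end{Lemma}

An edge of $C$ with angle $2\pi/3$ is called \emph{singular}. Along it, three coordinates are equal. The hook has one singular edge. The square has two, exchanged by the isometry $y\mapsto-(y_4,y_2,y_3,y_1)$. Near a singular edge $\ee$ we use the coordinate $z>0$ along $\ee$ and the transverse variable $x'=(\rho,\theta)$, which lies in the wedge $C'=\{0<\theta<2\pi/3\}$.

Near any boundary point other than the apex and the points of singular edges, $C$ is a chamber of a reflection subgroup of $\mathfrak S_4$. A function is \emph{odd} if it is smooth in $C$ and extends near each such point to a smooth antisymmetric function. Odd functions vanish on the walls. They are preserved by differential operators which commute with the local reflections.

\subsection{Admissible functions}
Let $\cA=\bigcap_kD(\Delta_\Omega^k)$ be the Fr\'echet space of smooth vectors of the Dirichlet Laplacian on $\Omega$. A function $w$ on $C$ is \emph{admissible} if $r\mapsto w(r\,\cdot)$ is smooth with values in $\cA$. Put
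\[
p_{m,l}=\rho^{3m/2+2l}\sin(3m\theta/2),\qquad m\geq1,\ l\geq0.
\]
We use the standard description of corner singularities \cite{Ko,Da}: $w$ is admissible if and only if it is odd and has at each singular edge a termwise differentiable expansion
\begin{equation}\label{eq:edge}
w\sim\sum_{m,l}c_{m,l}(z)\,p_{m,l}(x'),\qquad\rho\to0.
\end{equation}
The coefficients and remainders are controlled by the seminorms of $\cA$. An admissible $w$ is a \emph{symbol of order $a$} if each $r^{-a}(r\partial_r)^iw$ is bounded in $\cA$ for $r\geq1$.

\section{The discrete Poisson problem}\label{sec:poisson}

This section applies in dimension $d=3$ to $(C,L)$. It also applies in dimension $d=2$ to $(C',L')$, where $L'$ is defined like $L$ from the three equal coordinates of a singular edge. In both cases $r$ is the distance to the apex, and $r^{\nu_j}\varphi_j$ are the homogeneous harmonic functions vanishing on the boundary. Thus $\nu_j=\mu_j-\frac12$ if $d=3$, and $\nu_j=3j/2$ if $d=2$. We write $O(r^{-\infty})$ for decay faster than every power.

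\begin{Proposition}\label{prop:poisson}
Assume that, for some $\eta\in(0,1)$ and all $j$, there are lattice functions
\[
q_j=r^{2-d-\nu_j}\big(\varphi_j+O(r^{-\eta})\big),\qquad g_j=r^{\nu_j}\big(\varphi_j+O(r^{-\eta})\big)
\]
such that $Lq_j$ and $L^*g_j$ are $O(r^{-\infty})$.
\begin{enumerate}
\item[(i)] If $f=O(r^{-\infty})$, then $Lv=f$ has a unique bounded solution. There are constants $c_j$ such that, for every $\nu>0$ distinct from the $\nu_j$,
\[
v=\sum_{\nu_j<\nu}c_jq_j+O(r^{2-d-\nu}).
\]
\item[(ii)] Let $d=3$. If $H=r^{\nu_1}(\varphi_1+O(r^{-\eta}))$ is harmonic for $L$ or $L^*$, then $H(y^0)>0$. Moreover $c_1\neq0$ when $f=-\delta$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\cG(x,y)$ be the Green function of $-L$. Comparison with the whole space gives $\cG(x,y)\leq K/(1+|x-y|)$ if $d=3$ \cite[Sec.~26]{Sp}. If $d=2$, reflection in a wall and the logarithmic growth of the potential kernel \cite{FU} give $\cG(x,y)\leq\cG(y,y)\leq K\log(2+|y|)$. So $v=-\cG f$ is a bounded solution. It is unique because the walk leaves the cone almost surely.

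After a bounded correction we may assume $L^*g_j=0$. Fix $\nu$ and let $\mathcal H$ be the span of the $g_j$ with $\nu_j<\nu$. Write $\|\cdot\|_R$ for the supremum on the ball of radius $R$.

\emph{Step 1: compactness.} Let $u_n$ be $L^*$-harmonic in balls of radii $R_n\to\infty$, with $|u_n|\leq1$. Then a subsequence of $u_n(R_n\cdot)$ converges, locally uniformly up to the walls, to a harmonic function vanishing on the walls. Indeed, in the interior the local limit theorem gives equicontinuity, after averaging over consecutive times to remove the period. Near a wall, the gambler's ruin estimate for the distance to that wall shows that $u_n$ is small. Taylor's formula identifies the limit.

\emph{Step 2: approximation.} We claim that, if $u$ is $L^*$-harmonic in the ball of radius $R$, some $g\in\mathcal H$ satisfies
\begin{equation}\label{eq:camp}
|u(y)-g(y)|\leq K\Big(\frac{1+|y|}R\Big)^\nu\|u\|_R,\qquad|y|<R.
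\end{equation}
A limit function from Step 1 is a combination of the $r^{\nu_j}\varphi_j$ with $\nu_j<\nu$, up to $O(r^{\nu^+})$ with $\nu^+>\nu$ and a uniform constant. Arguing by contradiction, we get $\vartheta\in(0,1)$ and $R_0$ such that
\[
\inf_{g\in\mathcal H}\|u-g\|_{\vartheta R}\leq\vartheta^\nu\|u\|_R\qquad(R\geq R_0).
\]
Iteration yields $g^{(k)}\in\mathcal H$ with $\|u-g^{(k)}\|_{\vartheta^kR}\leq\vartheta^{k\nu}\|u\|_R$, until the radius is of order $R_0$. Let $g$ be the last of them. There is $\nu^-<\nu$ such that elements of $\mathcal H$ satisfy $\|\cdot\|_{R_2}\leq K(R_2/R_1)^{\nu^-}\|\cdot\|_{R_1}$ for large $R_1\leq R_2$. On the ball of radius $\vartheta^iR$, the differences $g^{(k+1)}-g^{(k)}$ with $k\geq i$ therefore sum to $O(\vartheta^{i\nu}\|u\|_R)$. This proves \eqref{eq:camp}.

\emph{Step 3: duality.} Suppose $f\perp\mathcal H$, and apply \eqref{eq:camp} to $u=\cG(x,\cdot)$ with $R=|x|/2$. Then
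\[
\cG f(x)=\sum_y\big(\cG(x,y)-g(y)\big)f(y)=O(|x|^{2-d-\nu}\log|x|).
\]
Increasing $\nu$ slightly removes the logarithm. Let $q$ be a combination of the $q_j$ with $\nu_j<\nu$. If $Lq\perp\mathcal H$, then $q=-\cG Lq=O(r^{2-d-\nu})$, so $q=0$. By equality of dimensions, every $f$ can be made orthogonal to $\mathcal H$ by subtracting some $Lq$. This proves (i).

For (ii), take $\nu\in(\nu_1-\eta,\nu_1)$, so that $\mathcal H=0$ and \eqref{eq:camp} holds for both $L$ and $L^*$. The probability of reaching distance $R$ from a fixed point without leaving $C$ is then $O(R^{-\nu})$. As $H\geq-Kr^{\nu_1-\eta}$, optional stopping gives $H\geq0$. Both walks can go from $y^0$ to $ny^0$ inside $C$, and $H(ny^0)>0$ for large $n$. Hence $H(y^0)>0$. Finally, Step 3 with $\nu_1<\nu<\nu_2$ gives $-g_1(y^0)=c_1\langle Lq_1,g_1\rangle$, so $c_1\neq0$.
\end{proof}

\section{A normal form for the walk}\label{sec:normal}

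In this section operators are formal sums of homogeneous terms of decreasing degree. Coordinates have degree $1$ and derivatives degree $-1$. We identify $L$ with its Taylor series, whose symbol is
\[
L(\xi)=2\sum_i(e^{\xi_i}-1)=|\xi|^2+\tfrac13\sum_i\xi_i^3+\tfrac1{12}\sum_i\xi_i^4+\cdots,\qquad\sum_i\xi_i=0.
\]
Since $L^*$ on $C$ is $L$ on $-C$, everything below also applies to $L^*$.

\subsection{Changes of variables}
To a formal map $\Xi(\eta)=\eta+O(|\eta|^2)$ we attach the operator
\[
D_\Xi=\sum_{\mathbf k}\frac{x^{\mathbf k}}{\mathbf k!}\,\big(\Xi(\partial)-\partial\big)^{\mathbf k},\qquad D_\Xi\, e^{\eta\cdot x}=e^{\Xi(\eta)\cdot x}.
\]
Each homogeneous part is a differential operator. One has $a(\partial)D_\Xi=D_\Xi\,a(\Xi(\partial))$ and $D_\Xi D_{\Xi'}=D_{\Xi\circ\Xi'}$. If $\Xi$ commutes with a group of isometries, so does $D_\Xi$.

A symbol $|\xi|^2+\cdots$ which is invariant under such a group can be reduced to $|\eta|^2$ by an equivariant map. Indeed, if the first error term is $P(\eta)$, homogeneous of degree $n$, it is removed by adding $-\nabla P/(2n)$ to the map.

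For $L$ and $\mathfrak S_4$, this gives a map $\Xi$ with $L\circ\Xi=|\eta|^2$. The successive errors are $\frac13\sum\eta_i^3$ and $-\frac1{18}\sum\eta_i^4+\mathrm{const}\cdot|\eta|^4$, so
\begin{equation}\label{eq:Xi}
\Xi_i=\eta_i-\tfrac16\big(\eta_i^2-\tfrac14|\eta|^2\big)+\tfrac1{36}\Big(\eta_i^3-\tfrac14\sum_k\eta_k^3\Big)+\mathrm{const}\cdot|\eta|^2\eta_i+\cdots.
\end{equation}
Put $D=D_\Xi$. Then $LD=D\Delta$.

Now fix a singular edge, and let $*$ be the index outside its three equal coordinates. For $i\neq*$ write $\xi_i=\xi_i'-\xi_*/3$. Then
\begin{equation}\label{eq:split}
L(\xi)=e^{-\xi_*/3}\big(L'(\xi')+6\big)+2e^{\xi_*}-8,
\end{equation}
and $\partial_*$ is a multiple of $\partial_z$. The same recipe gives an $\mathfrak S_3$-equivariant map $\Theta$ of the transverse plane with $L'\circ\Theta=|\eta'|^2$. Its quadratic part is $-\frac16(\eta_i'^2-\frac13|\eta'|^2)$. We extend $\Theta$ by the identity along the edge. Then $Q=L\circ\Theta$ depends only on $\eta_*$ and $|\eta'|^2$.

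The quadratic part of $\Theta^{-1}\circ\Xi$ is $\frac19\eta_*\eta'$ transversally and $-\frac16(\eta_*^2-\frac14|\eta|^2)$ in the component $*$. It is therefore $O(2)$-equivariant. Continuing the recipe from this $2$-jet, we obtain an $O(2)$-equivariant map $\Upsilon$ such that
\begin{equation}\label{eq:Ups}
Q\circ\Upsilon=|\eta|^2,\qquad\Theta\circ\Upsilon=\Xi+O(|\eta|^3).
\end{equation}
The terms of $D_\Upsilon$ are polynomials in $z$, $\partial_z$, $x'\cdot\nabla'$ and $\Delta'$. So they preserve expansions of the form \eqref{eq:edge}.

\subsection{The wedge}
Let $\Pi_m$ be the projection on the angular mode $\sin(3m\theta/2)$, and let $J=\prod_{i\neq*}\partial_i'$. Both commute with $\Delta'$ and preserve odd functions. In the coordinate $\zeta=\rho e^{i\theta}$, the operator $J$ is a nonzero multiple of $\partial_\zeta^3+\partial_{\bar\zeta}^3$. For odd $m<2n$, it follows that
\begin{equation}\label{eq:J}
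J^n\Delta'^{\,l}p_{m,l}\ \text{ is a nonzero multiple of }\ \rho^{-3m'/2}\sin(3m'\theta/2),\quad m'=2n-m.
\end{equation}

\begin{Lemma}\label{lem:wedge}
There exist an operator $Z=\sum a_{m,n,l}\,J^n\Delta'^{\,l}\Pi_m$, with $m$ odd and $m<2n$, and a linear map $p\mapsto p^\sharp$ from the span of the $p_{m,l}$ to lattice functions on $C'$, such that
\[
L'p^\sharp=(\Delta'p)^\sharp,\qquad p^\sharp\sim D_\Theta(1+Z)p\quad(\rho\to\infty).
\]
\end{Lemma}

\begin{proof}
Any series of odd homogeneous functions, with degrees tending to $-\infty$, is the expansion of a lattice function: truncate it at an order which grows slowly with $\rho$. By Taylor's formula, $L'$ acts on such expansions formally. Realizing the series $D_\Theta(\rho^{-3m/2}\sin(3m\theta/2))$, and their growing analogues for the adjoint, verifies the hypothesis of Proposition \ref{prop:poisson}.

For even $m$, the function $p_{m,l}$ is an antisymmetric polynomial. So is $D_\Theta p_{m,l}$, which we take as $p_{m,l}^\sharp$.

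For odd $m$ we use induction on $l$. Let $Z_{<l}$ consist of the terms already chosen, and realize $D_\Theta(1+Z_{<l})p_{m,l}$ by a lattice function $u$. Then $L'u-(\Delta'p_{m,l})^\sharp=O(\rho^{-\infty})$. Proposition \ref{prop:poisson} removes this error by adding a function with expansion
\[
\sum_{m'}c_{m'}D_\Theta\big(\rho^{-3m'/2}\sin(3m'\theta/2)\big).
\]
All the data can be taken symmetric in the bisector of $C'$, which is a mirror of $\mathfrak S_3$. So only odd $m'$ occur. By \eqref{eq:J}, these terms are produced by a suitable choice of the $a_{m,n,l}$.
\end{proof}

Set $E_\ee=D_\Theta(1+Z)D_\Upsilon$. As $Z$ commutes with $Q(\partial)$, we have $LE_\ee=E_\ee\Delta$. The operator $Z$ starts in degree $-3$. By \eqref{eq:Ups}, the difference $E_\ee-D$ therefore starts in degree $-2$, with the term
\begin{equation}\label{eq:Y}
Y_\ee=x\cdot b(\partial),\qquad b=\text{cubic part of }\Theta\circ\Upsilon-\Xi.
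\end{equation}
Comparing the identities $LE_\ee=E_\ee\Delta$ and $LD=D\Delta$ shows that $[\Delta,Y_\ee]=0$.

\subsection{Gluing}
Let $\chi_\ee$ be a smooth function of $\rho/z$ which equals $1$ near $\ee$ and is supported in a thin cone around $\ee$. Define
\[
T=D+\sum_\ee\chi_\ee(E_\ee-D),\qquad V=-T^{-1}\sum_\ee[L,\chi_\ee](E_\ee-D).
\]
Then
\begin{equation}\label{eq:normal}
LT=T(\Delta-V),\qquad V=\sum_{k\geq2}V_k,\qquad V_2=-\sum_\ee[\Delta,\chi_\ee]Y_\ee,
\end{equation}
where $V_k$ has degree $-2-k$. For admissible $w$, the function $V_kw$ is odd and vanishes near the singular edges, so it is admissible. Each $r^{2+k}V_k$ is a polynomial in $r\partial_r$ whose coefficients are continuous operators on $\cA$. The absence of a term $V_1$ will be essential.

\subsection{Back to the lattice}
Let $w$ be admissible and $N$ an integer. For large $r$ we define a lattice function $T^Nw$ by two formulas.
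\begin{itemize}
\item At distance at least $r^{1/2}$ from the singular edges, it is $Tw$, with $T$ truncated after degree $-N$.
\item Closer to a singular edge, it is $\sum c_p(z)\,p^\sharp(x')$. Here $\sum c_p\,p$ is the expansion \eqref{eq:edge} of $D_\Upsilon w$, with $D_\Upsilon$ truncated after degree $-N$, and we keep the $p=p_{m,l}$ of degree at most $N$.
\end{itemize}
Write $V^N=\sum_{k\leq N}V_k$.

\begin{Lemma}\label{lem:real}
If $w$ is a symbol of order $a$ and $N'\geq N\geq2$, then
\begin{gather*}
T^Nw=w+O(r^{a-1/2}),\qquad T^{N'}w=T^Nw+O(r^{a-N/2}),\\
LT^Nw=T^N(\Delta-V^N)w+O(r^{a-N/2}).
\end{gather*}
The constants depend on finitely many symbol bounds for $w$, at radii comparable to $r$.
\end{Lemma}

\begin{proof}
Let $\rho$ be the distance to the singular edges. The term of degree $-k$ of $T$ sends $w$ to a function whose derivatives of order $i$ are $O(r^a\rho^{-k-i})$. For $\rho\geq\frac12r^{1/2}$, the first formula thus satisfies the three estimates, by Taylor's formula and \eqref{eq:normal}.

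For $\rho\leq2r^{1/2}$, we have $\partial_z^ic_p=O(r^{a-\deg p-i})$ and $p^\sharp=O(\rho^{\deg p})$. This gives the first two estimates for the second formula. By \eqref{eq:split} and Lemma \ref{lem:wedge}, $L$ acts on $\sum c_pp^\sharp$ as $Q(\partial)$ acts on $\sum c_pp$. Moreover $Q(\partial)D_\Upsilon=D_\Upsilon\Delta$, and $V^Nw$ vanishes in this region. The truncations cost $O(r^a(\rho/r)^N+r^{a-N})$, which gives the third estimate.

Where $\rho\asymp r^{1/2}$, the two formulas differ by $O(r^a(\rho/r)^N+r^a\rho^{-N})$, by \eqref{eq:edge} and Lemma \ref{lem:wedge}. Since $L$ is bounded and has finite range, switching from one to the other costs $O(r^{a-N/2})$.
\end{proof}

\section{Expansion of the generating function}\label{sec:expansion}

We consider formal series $\sum_\alpha r^{\alpha-1/2}\Phi_\alpha(\ell)$, where $\ell=\log r$ and $\Phi_\alpha$ is a polynomial with coefficients in $\cA$. On the component $\Phi_\alpha^j$ along $\varphi_j$, the Laplacian acts by
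\[
\Delta\big(r^{\alpha-1/2}\Phi_\alpha^j\varphi_j\big)=r^{\alpha-5/2}\big((\alpha+\partial_\ell)^2-\mu_j^2\big)\Phi_\alpha^j\,\varphi_j.
\]
The operator in brackets is onto on polynomials. Its inverse preserves the degree unless $\alpha=\pm\mu_j$. In this \emph{resonant} case, the degree rises by one and the constant term is free. We call $\Phi^j_{\mu_j}(0)$ and $\Phi^j_{-\mu_j}(0)$ the $j$th \emph{regular} and \emph{singular} coefficients of the series.

\subsection{The inner problem}
Here the exponents $\alpha$ tend to $-\infty$. For a lattice function $v$ and such a series $\hat v$, we write $v\sim T\hat v$ if the images under $T^N$ of long partial sums of $\hat v$ approximate $v$ to any polynomial order, as $N$ grows. By Lemma \ref{lem:real} and slowly growing truncation, every $\hat v$ is realized by some $v$. Then $Lv\sim T(\Delta-V)\hat v$, and $v$ determines $\hat v$.

\begin{Lemma}\label{lem:inner}
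Let $f\sim T\hat f$. There is a unique $v\sim T\hat v$ with $Lv=f$ and with prescribed regular coefficients, finitely many of them nonzero.
\end{Lemma}

\begin{proof}
The equation $(\Delta-V)\hat v=\hat f$ is solved by descending induction on $\alpha$. Taking $\hat f=0$ and a leading term $r^{-\mu_j-1/2}\varphi_j$ gives the functions $q_j$ of Proposition \ref{prop:poisson}. The $g_j$ are obtained in the same way from $L^*$.

Now realize a formal solution with the prescribed regular coefficients. Proposition \ref{prop:poisson} removes the error $O(r^{-\infty})$ by adding terms with negative exponents only. The difference of two solutions has a negative leading exponent, so it is bounded and harmonic, hence zero.
\end{proof}

For $l\geq0$, define $H_{j,l}$ and $U_l$ by
\[
LH_{j,0}=0,\quad LH_{j,l+1}=H_{j,l},\qquad LU_0=-\delta,\quad LU_{l+1}=U_l.
\]
We take all regular coefficients to be zero, except for the $j$th one of $H_{j,0}$, which is $1$. The exponents satisfy $\alpha\leq\mu_j+2l$ in $H_{j,l}$, and $\alpha\leq2l-\mu_1$ in $U_l$. By Proposition \ref{prop:poisson}(ii),
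\begin{equation}\label{eq:nonzero}
H_{1,0}(y^0)>0,\quad\text{and the first singular coefficient of $U_0$ is nonzero.}
\end{equation}

\subsection{The outer problem}
We now use the variable $R=hr$. Let $\mathcal O$ be the space of admissible functions which decay rapidly with all derivatives as $R\to\infty$, and have a termwise differentiable expansion as $R\to0$, in powers of $R$ and $\log R$ as above, with $\alpha\to+\infty$. The $V_k$ preserve $\mathcal O$. We write $I_\mu$ and $K_\mu$ for the modified Bessel functions.

\begin{Lemma}\label{lem:outer}
Let $f\in\mathcal O$. There is a unique $w\in\mathcal O$ with $(1-\Delta)w=f$ and with prescribed singular coefficients, finitely many of them nonzero.
\end{Lemma}

\begin{proof}
The homogeneous solutions are the finite combinations of the $R^{-1/2}K_{\mu_j}(R)\varphi_j$, which gives uniqueness. For existence, solve formally by ascending induction on $\alpha$, and apply Borel's lemma. This reduces the problem to a right-hand side $R^{-1/2}\sum f_j\varphi_j$ which is flat at $R=0$. Put
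\[
u_j(R)=K_{\mu_j}(R)\int_0^RI_{\mu_j}f_j\,t\,dt+I_{\mu_j}(R)\int_R^\infty K_{\mu_j}f_j\,t\,dt.
\]
At $R=0$ this is a multiple of $I_{\mu_j}$ plus a flat function. For real $N$ and $\mu_j^2\geq2N^2+1$, multiplying Bessel's equation by $R^{1-2N}u_j$ and integrating gives
\[
\int_0^\infty R^{-1-2N}u_j^2\,dR\leq\int_0^\infty R^{3-2N}f_j^2\,dR.
\]
The right-hand side decays faster than any power of $\mu_j$, and derivatives are estimated from the equation. Hence $R^{-1/2}\sum u_j\varphi_j$ lies in $\mathcal O$ and has no singular terms.
\end{proof}

For $k\geq0$, define $W_{j,k}\in\mathcal O$ by
\[
(1-\Delta)W_{j,k}=-\sum_{i=2}^kV_iW_{j,k-i}.
\]
We take all singular coefficients to be zero, except for the $j$th one of $W_{j,0}$, which is $1$. Thus $W_{j,0}$ is a multiple of $R^{-1/2}K_{\mu_j}\varphi_j$, and $W_{j,1}=0$. The exponents of $W_{j,k}$ satisfy $\alpha\geq-\mu_j-k$.

\subsection{Matching}
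Put $\tau=\log(1/h)$, so that $\log R=\ell-\tau$. For polynomials $A_{j,\gamma}(\tau)$ and $B_{j,\beta}(\tau)$ to be chosen, let
\begin{equation}\label{eq:vw}
v_\beta=U_{\beta/2}+\sum_{j,l}B_{j,\beta-2l}H_{j,l},\qquad w_\gamma=\sum_{j,k}A_{j,\gamma-k}W_{j,k}.
\end{equation}
Here $U_{\beta/2}=0$ unless $\beta\in2\mathbb N$. The expansions of $v_\beta$ at infinity and of $w_\gamma$ at zero give two formal series
\[
\Psi^{\rm in}=\sum_\beta h^\beta\hat v_\beta(r),\qquad\Psi^{\rm out}=\sum_\gamma h^{\gamma+1/2}\hat w_\gamma(hr).
\]
Both have the form
\[
\sum_{\gamma,\alpha}h^{\gamma+\alpha}r^{\alpha-1/2}\Phi_{\gamma,\alpha}(\ell,\tau).
\]
We call $\gamma$ the \emph{row} and $\beta=\gamma+\alpha$ the \emph{column} of a term. Both series are annihilated by $h^2-\Delta+V$, that is,
\begin{equation}\label{eq:rec}
\big((\alpha+\partial_\ell)^2-\mu_j^2\big)\Phi^j_{\gamma,\alpha}=\Phi^j_{\gamma,\alpha-2}+F^j_{\gamma,\alpha},
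\end{equation}
where
\[
F_{\gamma,\alpha}=r^{5/2-\alpha}\sum_{k\geq2}V_k\big(r^{\alpha+k-1/2}\Phi_{\gamma-k,\alpha+k}\big).
\]

We choose the coefficients by the following rules.
\begin{itemize}
\item $A_{j,\gamma}$ is the value at $\ell=\tau$ of $\Phi^j_{\gamma,-\mu_j}$ in $\Psi^{\rm in}$. It is read in column $\gamma-\mu_j$.
\item $B_{j,\beta}$ is the value at $\ell=0$ of $\Phi^j_{\beta-\mu_j,\mu_j}$ in $\Psi^{\rm out}$. It is read in row $\beta-\mu_j$.
\end{itemize}
Column $\beta$ of $\Psi^{\rm in}$ involves only the $B_{i,\beta'}$ with $\beta'\leq\beta$. Row $\gamma$ of $\Psi^{\rm out}$ involves only the $A_{i,\gamma'}$ with $\gamma'\leq\gamma$. So the rules define $A$ and $B$ by induction, starting from $U_0$. By the bounds on exponents, all terms have $\beta\geq0$ and $\gamma\geq\mu_1$. The indices lie in the locally finite monoid generated by $1$ and the $\mu_j$, and the sums \eqref{eq:vw} are finite.

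The difference $\Psi^{\rm in}-\Psi^{\rm out}$ satisfies \eqref{eq:rec}, and each of its resonant components vanishes on one of the lines $\ell=0$, $\ell=\tau$. By induction on $\beta+\gamma$, it is zero. We write $\Psi$ for the common series.

\begin{Proposition}\label{prop:exp}
As $h\to0^+$, one has $G(h)\sim\sum_\beta h^\beta v_\beta(y^0)$.
\end{Proposition}

\begin{proof}
Fix a large $N$. Define a bounded lattice function $\psi^N$ by
\[
\psi^N=\sum_{\beta\leq N}h^\beta v_\beta\quad(r\leq h^{-1/2}),\qquad
\psi^N=T^N\sum_{\gamma\leq N}h^{\gamma+1/2}w_\gamma(h\,\cdot)\quad(r>h^{-1/2}).
\]
We ignore powers of $\tau$ in the following estimates.

In the first region, $(h^2-L)\psi^N-\delta=\sum_{N-2<\beta\leq N}h^{\beta+2}v_\beta$. This is $O(h^{N/2})$, because $v_\beta=O(r^\beta)$.

In the second region, the argument of $T^N$ is a symbol of order $0$, uniformly in $h$. Its image under $h^2-\Delta+V^N$ consists of the terms $h^{\gamma+k+5/2}(V_kw_\gamma)(h\,\cdot)$ with $\gamma+k>N$. These are symbols of order $-N$. By Lemma \ref{lem:real}, the error is $O(h^{N/4})$.

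Where $r\asymp h^{-1/2}$, the term of $\Psi$ in column $\beta$ and row $\gamma$ has size $O(h^{(\beta+\gamma)/2})$. Both formulas therefore agree up to $O(h^{N/4})$ with the image under $T^N$ of the part of $\Psi$ with $\beta,\gamma\leq N$.

Altogether $\|(h^2-L)\psi^N-\delta\|_\infty=O(h^{N/4-1})$. By \eqref{eq:max}, we get $\psi_h(y^0)=\psi^N(y^0)+O(h^{N/4-3})$.
\end{proof}

\section{Analysis of the logarithms}\label{sec:logs}

\subsection{An upper bound on degrees}
Degrees are total degrees in $(\ell,\tau)$. Put
\[
n(\gamma)=\frac{\gamma-\mu_1}2,\qquad
\varepsilon(\alpha)=\begin{cases}0&\alpha\notin\mathbb Z,\\-\frac12&\alpha\in\mathbb Z,\ \alpha<\mu_1,\\ \frac12&\alpha\in\mathbb Z,\ \alpha>\mu_1.\end{cases}
\]

\begin{Lemma}\label{lem:deg}
One has $\deg\Phi_{\gamma,\alpha}\leq n(\gamma)+\varepsilon(\alpha)$. Moreover,
\begin{equation}\label{eq:tip}
\deg\Phi^j_{\gamma,-\mu_j}(0,\tau)\leq\max\{0,n(\gamma)-1\}.
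\end{equation}
\end{Lemma}

\begin{proof}
We use induction on $\gamma$ and, within a row, on $\alpha\geq-\gamma$. By \eqref{eq:rec}, the components $\Phi^j_{\gamma,\alpha}$ are generated along progressions $\alpha+2\mathbb N$ by three kinds of data. The degree can rise only at a resonance, and only by one.

\emph{Singular data.} By \eqref{eq:vw}, $\Phi^j_{\gamma,-\mu_j}(0,\tau)$ is a constant plus a linear combination of the $B_{i,\beta}$ with $\beta\leq\gamma-\mu_j$. These are read in rows at most $\gamma-2\mu_1$, so they have degree at most $n(\gamma)-\mu_1+\frac12<n(\gamma)-1$. This proves \eqref{eq:tip}. The constant occurs only if $\gamma\geq\mu_j$. By Lemma \ref{lem:eig}, we then have $0\leq n(\gamma)+\varepsilon(-\mu_j)$. So the singular data have degree at most $n(\gamma)+\varepsilon(-\mu_j)$.

\emph{Regular data.} By \eqref{eq:vw}, $\Phi^j_{\gamma,\mu_j}(\tau,\tau)$ is a linear combination of $A_{j,\gamma}$ and of the $A_{i,\gamma-k}$ with $k\geq2$. Its degree is also at most $n(\gamma)+\varepsilon(-\mu_j)$.

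\emph{Forcing.} We have $\deg F_{\gamma,\alpha}\leq\max_{k\geq2}\{n(\gamma)-\frac k2+\varepsilon(\alpha+k)\}$.

If $\alpha\notin\mathbb Z$, the forcing has degree at most $n(\gamma)-1$. The progression $\alpha+2\mathbb Z$ contains at most one of $\pm\mu_j$, and the bound follows.

If $\alpha\in\mathbb Z$, the forcing has degree at most $n(\gamma)-\frac12$. When $\alpha\leq-\mu_1$, it even has degree at most $n(\gamma)-\frac32$, since $\alpha+k>\mu_1$ would force $k>6$. A negative resonance can only follow a forcing term with $\alpha\leq-\mu_1$. The degree is thus at most $n(\gamma)-\frac12$ before the positive resonance, and at most $n(\gamma)+\frac12$ from there on.
\end{proof}

\subsection{The contribution of a singular edge}
For $\mu_j\notin\mathbb Z$, consider the series $u_j^\pm=R^{-1/2}I_{\pm\mu_j}(R)\varphi_j$. They are annihilated by $\Delta-1$. Let $\operatorname{Res}$ extract the coefficient of $R^{-1}$, and put
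\[
\{u,w\}=\operatorname{Res}\ R^2\int_\Omega u\,V_2w.
\]
Let $t$ be the spherical distance to the vertex of $\Omega$ on $\ee$, and let $\varphi_{j,\ee}$ be the coefficient of $t^{3/2}\sin(3\theta/2)$ in $\varphi_j$. We have $\varphi_{1,\ee}\neq0$. Indeed, the projection of $\varphi_1>0$ on $\sin(3\theta/2)$ is a nonzero bounded solution of a Legendre equation with indices $\pm\frac32$ at $t=0$.

\begin{Lemma}\label{lem:flux}
There is a constant $\kappa\neq0$ such that, for all signs $\sigma,\sigma'$,
\[
\{u_i^\sigma,u_j^{\sigma'}\}=\kappa\Big(\sum_\ee\varphi_{i,\ee}\varphi_{j,\ee}\Big)\,[R^2]\,I_{\sigma\mu_i}(R)I_{\sigma'\mu_j}(R).
\]
\end{Lemma}

\begin{proof}
Write $u=u_i^\sigma$ and $w=u_j^{\sigma'}$. Their leading coefficients in \eqref{eq:edge} are
\[
c_u(z)=\varphi_{i,\ee}z^{-2}I_{\sigma\mu_i}(z),\qquad c_w(z)=\varphi_{j,\ee}z^{-2}I_{\sigma'\mu_j}(z).
\]
We first find the most singular term of $Y_\ee w$. The component $*$ of $\Theta\circ\Upsilon$ is rotation invariant. On the other hand, $\sum_k\eta_k^3$ equals $3\prod_{i\neq*}\eta'_i$ plus a rotation invariant polynomial. By \eqref{eq:Xi} and \eqref{eq:Y},
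\[
b_*(\partial)=\tfrac1{48}J+(\text{a polynomial in $\partial_z$ and $\Delta'$}).
\]
So $Y_\ee$ is a nonzero multiple of $zJ$, plus terms which lower the degree in $x'$ by at most two. By \eqref{eq:J},
\[
Y_\ee w=\kappa'z\,c_w(z)\,\rho^{-3/2}\sin(3\theta/2)+O(\rho^{-1/2}),\qquad\kappa'\neq0.
\]
The constant $\kappa'$ depends only on the cubic part of $\Xi$, which commutes with $\mathfrak S_4$ and with $-1$. It is therefore the same for the two singular edges of the square.

Since $Y_\ee$ commutes with $\Delta$, we have $[\Delta,\chi_\ee]Y_\ee w=(\Delta-1)(\chi_\ee Y_\ee w)$ off the edge. Multiply by $R^2u$ and apply Green's formula on $\Omega$ minus a disc of radius $t$ around the vertex. The radial terms form a derivative in $R$, which has no residue. The sides contribute nothing, as both functions vanish there. On the small circle, the limit $t\to0$ leaves the Wronskian of $t^{3/2}$ and $t^{-3/2}$. The edge thus contributes a fixed nonzero multiple of $\kappa'\operatorname{Res}R\,c_u(R)c_w(R)$. Summing over $\ee$ gives the result.
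\end{proof}

We evaluate these coefficients with the product formula \cite[Sec.~5.41]{Wa}
\[
I_aI_b=\sum_{n\geq0}\frac{(a+b+n+1)_n}{n!\,\Gamma(a+n+1)\Gamma(b+n+1)}\Big(\frac R2\Big)^{a+b+2n}.
\]
A term in $R^2$ requires $a+b=2-2n$, and then $(3-n)_n=0$ for $n\geq3$. So only $a+b\in\{2,0,-2\}$ contributes. As all $\mu_j>3$, we obtain $\{u_i^+,u_j^+\}=\{u_i^-,u_j^-\}=0$. The remaining values are
\begin{gather*}
[R^2]I_\mu I_{-\mu}=\frac1{2\,\Gamma(2+\mu)\Gamma(2-\mu)},\\
[R^2]I_{\mu+2}I_{-\mu}=[R^2]I_\mu I_{-\mu-2}=\frac1{4\,\Gamma(3+\mu)\Gamma(1-\mu)}.
\end{gather*}

Let $\mathcal J=\{j:\mu_j\in\pm\mu_1+2\mathbb Z\}$. For $i,j\in\mathcal J$, put
\[
\omega_i=\frac2\pi\sin\pi\mu_i,\qquad M_{ij}=\frac{\{u_i^+,u_j^-\}}{\omega_i}.
\]
If $M_{ij}\neq0$, then $\mu_i-\mu_j\in\{0,\pm2\}$ and $\omega_i=\omega_j$. Hence $M$ is a real symmetric matrix with finitely many nonzero entries in each row. Moreover $\{u_i^-,u_j^+\}=\omega_iM_{ij}$, and $M_{11}\neq0$. By symmetry and Jensen's inequality,
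\begin{equation}\label{eq:pos}
(M^m)_{11}\geq M_{11}^m>0\qquad\text{for even }m.
\end{equation}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:logs}]
The expansion is Proposition \ref{prop:exp}, with $P_\beta=v_\beta(y^0)$. It remains to find its degrees.

In row $\gamma=\mu_1+2m$, consider the terms $R^{\alpha-1/2}\Phi_{\gamma,\alpha}$ with $\alpha\in\pm\mu_1+2\mathbb Z$. These exponents are not integers, so the degree is at most $m$ by Lemma \ref{lem:deg}. Let $X^m$ be the homogeneous part of degree $m$ of their sum, and $\widetilde X^m$ the part of degree $m-1$. We treat $\ell$ and $\tau$ as parameters.

The forcing in \eqref{eq:rec} has degree at most $m-1$. So $(\Delta-1)X^m=0$, and
\[
X^m=\sum_{j\in\mathcal J}\big(a_j^mu_j^-+b_j^mu_j^+\big),
\]
with $a_j^m,b_j^m$ homogeneous of degree $m$ in $(\ell,\tau)$. Only $V_2$ contributes to the forcing in degree $m-1$. In that degree, \eqref{eq:rec} reads
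\[
(\Delta-1)\widetilde X^m+2R^{-2}\big(R\partial_R+\tfrac12\big)\partial_\ell X^m=V_2X^{m-1}.
\]
Multiply by $R^2u_j^\pm$, integrate over $\Omega$ and take residues. The first term gives a derivative in $R$, and disappears. For the second we use the Wronskian $R(I_{-\mu_j}I'_{\mu_j}-I'_{-\mu_j}I_{\mu_j})=\omega_j$. We find
\begin{equation}\label{eq:ode}
\partial_\ell a^m=-Ma^{m-1},\qquad\partial_\ell b^m=Mb^{m-1}\qquad(m\geq1).
\end{equation}

There are two boundary conditions.
\begin{itemize}
\item By \eqref{eq:tip}, $a^m=0$ at $\ell=0$ for $m\geq1$. By \eqref{eq:nonzero}, $a^0=c\,\mathbf e$ with $c\neq0$, where $\mathbf e$ is the basis vector of index $1$.
\item In \eqref{eq:vw}, the $A_{i,\gamma-k}$ with $k\geq2$ have degree less than $m$. As $K_{\mu_j}$ is proportional to $I_{-\mu_j}-I_{\mu_j}$, we get $b^m=-a^m$ at $\ell=\tau$.
\end{itemize}
With these conditions, the unique solution of \eqref{eq:ode} is
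\[
a^m=\frac{c}{m!}(-\ell)^mM^m\mathbf e,\qquad b^m=-\frac c{m!}(\ell-2\tau)^mM^m\mathbf e.
\]
Now take $\beta=2\mu_1+2m$ and set $\ell=0$. The coefficient of $\tau^m$ in $B_{1,\beta}$ is a nonzero multiple of $(M^m)_{11}$.

Finally, by \eqref{eq:vw},
\[
P_\beta=\sum_{j,l}B_{j,\beta-2l}H_{j,l}(y^0),
\]
since $\beta\notin2\mathbb N$. Lemma \ref{lem:deg} gives
\[
\deg B_{j,\beta-2l}\leq m-l-\frac{\mu_j-\mu_1}2+\varepsilon(\mu_j).
\]
By Lemma \ref{lem:eig}, this is less than $m$ unless $(j,l)=(1,0)$. In view of \eqref{eq:nonzero} and \eqref{eq:pos}, the polynomial $P_\beta$ has degree exactly $m$ when $m$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A D-finite power series with integer coefficients and positive radius of convergence is a $G$-function. By the theorems of Chudnovsky and Katz, its minimal differential equation has only regular singular points; see \cite[Sec.~3]{An}.

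If $S$ were D-finite, \eqref{eq:G} would thus express $G(h)$, for small $h>0$, as a finite sum of terms $h^a(\log h)^pf(h^2)$ with $f$ holomorphic at $0$. The powers of $\log h$ in its asymptotic expansion would be bounded. This contradicts Theorem \ref{thm:logs}. The other diagrams with at most four cells are covered by the formulas recalled in the introduction.
\end{proof}

\section{Miscellaneous}\label{sec:misc}

\subsection{Comparison with solvable models}
When $\lambda$ is a row, $C$ is a Weyl chamber. There is no singular edge and $V=0$, in agreement with the hook length formula.

Consider next the disjoint union of the diagram $(2,1)$ and of one cell, whose counting sequence is hypergeometric. Its polygon is a digon with two angles $2\pi/3$. The two singular edges carry the same wedge and point in opposite directions. The constants $\kappa'$ of Lemma \ref{lem:flux} then have opposite signs, and their contributions to $M_{11}$ cancel. For the square, the wedge is reversed together with the edge, and the two contributions add up.

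\subsection{Open problems}
We do not determine whether $\mu_1$ is rational, for either diagram. We also do not treat diagrams with five or more cells. It is natural to expect that rows, columns and $(2,1)$ remain the only P-recursive cases. A proof along the present lines would need a normal form near faces of codimension at least three, and control of the signs of the edge contributions.

\appendix
\section{Bounds on the eigenvalues}\label{app}

We prove Lemma \ref{lem:eig}. The polygon $\Omega$ consists of three Weyl chambers for the hook and two for the square. Its area is $\pi/2$ and $\pi/3$ respectively.

Let $\mu^2-\frac14$ be the principal eigenvalue of a cap of radius $t_0\leq\pi/2$. In Liouville form, the radial equation is $-u''-u/(4\sin^2t)=\mu^2u$. Since $t^{-2}\leq\sin^{-2}t\leq t^{-2}+1$, we have
\begin{equation}\label{eq:cap}
\frac{j_0^2}{t_0^2}-\frac14\leq\mu^2\leq\frac{j_0^2}{t_0^2},
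\end{equation}
where $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$.

\subsection*{Lower bounds}
Among spherical domains of given area, caps minimize the principal eigenvalue \cite{FH}. We apply this to $\Omega$, and to a nodal domain of $\varphi_2$ of at most half its area. For the hook, the corresponding caps have radii $\arccos\frac34<0.73$ and $\arccos\frac78<0.51$. Then \eqref{eq:cap} gives $\mu_1>3$ and $\mu_2>4$. For the square, the radii are $\arccos\frac56<0.59$ and $\arccos\frac{11}{12}<0.42$, which gives $\mu_1>4$ and $\mu_2>5$.

\subsection*{Upper bounds}
The polygon of the square contains the cap of radius $\pi/6$ centred at $(1,0,0,-1)/\sqrt2$. Hence $\mu_1\leq6j_0/\pi<5$.

For the hook, use polar coordinates $(t,\theta)$ around the vertex $(1,1,1,-3)/\sqrt{12}$. The triangle contains the sector $\{0<\theta<\pi/3,\ \cos t>-\frac13\}$. On this sector, the test function $\sin^3t\,(\cos t+\frac13)\sin3\theta$ has Rayleigh quotient
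\[
12+\frac{\int_{-1/3}^1(1-x^2)^4\,dx}{\int_{-1/3}^1(1-x^2)^3(x+\frac13)^2\,dx}<12+\frac{0.70}{0.19}<16-\frac14.
\]
Hence $\mu_1<4$.\qed

\begin{thebibliography}{99}
\bibitem{An} Y. Andr\'e, S\'eries Gevrey de type arithm\'etique I, \emph{Ann. of Math.} 151 (2000).
\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).
\bibitem{BPRT} B. Bogosel, V. Perrollaz, K. Raschel and A. Trotignon, 3D positive lattice walks and spherical triangles, arXiv:1804.06245.
\bibitem{BRS} A. Bostan, K. Raschel and B. Salvy, Non-D-finite excursions in the quarter plane, \emph{J. Combin. Theory Ser. A} 121 (2014).
\bibitem{CFR} F. Chapon, \'E. Fusy and K. Raschel, Polyharmonic functions and random processes in cones, arXiv:2001.07149.
\bibitem{Da} M. Dauge, \emph{Elliptic boundary value problems on corner domains}, Lecture Notes in Math. 1341, Springer, 1988.
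\bibitem{DW} D. Denisov and V. Wachtel, Random walks in cones, \emph{Ann. Probab.} 43 (2015).
\bibitem{EZ} S. B. Ekhad and D. Zeilberger, Computational and theoretical challenges on counting solid standard Young tableaux, preprint, 2012.
\bibitem{ENR} A. Elvey Price, A. Nessmann and K. Raschel, Logarithmic terms in discrete heat kernel expansions in the quadrant, preprint, 2023.
\bibitem{FH} S. Friedland and W. K. Hayman, Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions, \emph{Comment. Math. Helv.} 51 (1976).
\bibitem{FU} Y. Fukai and K. Uchiyama, Potential kernel for two-dimensional random walk, \emph{Ann. Probab.} 24 (1996).
\bibitem{Ko} V. A. Kondratiev, Boundary value problems for elliptic equations in domains with conical or angular points, \emph{Trudy Moskov. Mat. Obshch.} 16 (1967).
\bibitem{Kr} G. Kreweras, Sur une classe de probl\`emes de d\'enombrement li\'es au treillis des partitions des entiers, \emph{Cahiers du B.U.R.O.} 6 (1965).
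\bibitem{MNP} V. Maz'ya, S. Nazarov and B. Plamenevskij, \emph{Asymptotic theory of elliptic boundary value problems in singularly perturbed domains}, Birkh\"auser, 2000.
\bibitem{Pa} J. S. Padhi, Solutions to five challenge problems in enumerative and algorithmic combinatorics, with an account of the human-machine methodology employed, arXiv:2608.11290.
\bibitem{Sp} F. Spitzer, \emph{Principles of random walk}, 2nd ed., Springer, 1976.
\bibitem{Wa} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
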